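\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\def\PP{\mathbb{P}}\def\CC{\mathbb{C}}\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}\def\LL{\mathbb{L}}
\def\cE{{\mathcal E}}\def\cF{{\mathcal F}}\def\cO{{\mathcal O}}
\def\cR{{\mathcal R}}\def\cX{{\mathcal X}}
\def\fg{{\mathfrak g}}\def\fs{{\mathfrak s}}\def\hg{\hat{\mathfrak g}}
\def\dd{\mathrm{d}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\IG}{IG}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Sp}{Sp}

\title[Isomorphisms of complete intersections]{On the isomorphisms of complete intersections in generalized Grassmannians}
\author{Claude}
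\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a projective equivalence between two complete intersections in a generalized Grassmannian $X$ extends uniquely to an automorphism of $X$, unless $X$ is a projective space, a quadric, $\IG(2,2m)$ or $F_4/P_4$. Nothing is assumed about the codimension, the degrees or the singularities, and in dimension at least three the result covers all isomorphisms. This extends a theorem of Benedetti and Manivel on smooth hyperplane sections. We prove the same for rational homogeneous spaces of any Picard number, with any polarization $L$ such that $K_X+(\dim X-2)L$ is nef, up to exceptions coming from Jordan algebras.
\end{abstract}

\maketitle

\section{Introduction}

A complete intersection of dimension at least three in a complex projective space remembers its embedding, so that all its automorphisms come from the ambient space. One would like to say the same of a complete intersection $Y$ in a generalized Grassmannian $X=G/P$, that is, in a rational homogeneous space of Picard number one with its minimal embedding. The study of $\Aut(Y)$, and the isomorphism problem, would then become questions on the action of $G$. The difficulty lies with the equations of low degree. Quadratic equations get mixed with those of $X$, and as soon as there is a linear equation, $X$ is not even contained in the linear span $\langle Y\rangle$ of $Y$.

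Results of this kind were obtained by Mukai \cite{mukai} for smooth linear sections of the spaces that appear in genus seven to ten, by Piontkowski and Van de Ven \cite{pv} for general linear sections of $G(2,m)$ of dimension at least three, and by Debarre and Kuznetsov \cite{dk} for Gushel--Mukai varieties. For an arbitrary generalized Grassmannian, Benedetti and Manivel \cite[Theorem 1.1]{bm} proved that the automorphisms of a \emph{smooth hyperplane section} extend to $X$, the only non trivial exceptions being $\IG(2,2m)$ and $F_4/P_4$. Quedo \cite{quedo} recently treated smooth, non anticanonical hypersurfaces of degree at least three. Our first goal is to remove all the hypotheses on $Y$.

\begin{theorem}\label{main}
Let $X$ be a generalized Grassmannian which is not a projective space, a quadric, $\IG(2,2m)$ or $F_4/P_4$. Let $Y,Y'\subset X$ be non-empty complete intersections, of any dimensions and multidegrees, possibly singular, reducible or non reduced. Then every projective isomorphism $\langle Y\rangle\to\langle Y'\rangle$ sending $Y$ to $Y'$ is induced by a unique automorphism of $X$.

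If $\dim Y\ge 3$, or if $\dim Y=2$ and $\omega_Y\not\simeq\cO_Y$, then every isomorphism $Y\to Y'$ extends to a unique automorphism of $X$. In particular $\Aut(Y)=\Stab_{\Aut(X)}(Y)$.
\end{theorem}

The theorem also settles the cases of $X=\IG(2,2m)$, $m\ge 3$, and $X=F_4/P_4$. These are hyperplane sections of $\cX=G(2,2m)$ and $\cX=E_6/P_1$, so a complete intersection in $X$ is one in $\cX$, and the isomorphisms above extend uniquely to $\cX$. The extension preserves $X$ if $Y$ has no linear equation in $X$, but not in general \cite{bm}.

\medskip
Neither the Picard number nor the minimality of the embedding is essential. Let $X$ be any rational homogeneous space of dimension $n$, let $L$ be an ample line bundle, and let $A=\bigoplus_k H^0(X,L^k)$. By a complete intersection $Y$ we will mean, from now on, a quotient $A_Y$ of $A$ by a regular sequence of homogeneous elements of positive degrees. We allow $n+1$ equations, in which case $A_Y$ is Artinian. We say that $(X,L)$ is of \emph{Jordan type} if it is one of
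$$(\QQ^n,\cO(2)),\quad (\Fl(1,m-1,m),\cO(1,1)),\quad (\IG(2,2m),\cO(1)),\quad (F_4/P_4,\cO(1)),$$
with $m\geq 3$. These are the smooth hyperplane sections of the varieties of rank one elements in the Hermitian Jordan algebras.

\begin{theorem}\label{general}
Suppose that $n\ge 3$, that $(X,L)$ is not of Jordan type, and that one of the following holds:
\begin{enumerate}
\item $K_X+(n-2)L$ is nef, or $(X,L)=(G(2,5),\cO(1))$;
\item at most $n-3$ of the equations of $Y$ are linear, and $(X,L)$ is none of $(\PP^n,\cO(1))$, $(\QQ^n,\cO(1))$, $(\PP^1\times\PP^{n-1},\cO(a,1))$, $(\PP^1\times\QQ^{n-1},\cO(a,1))$.
\end{enumerate}
Let $(X',L',Y')$ be another triple satisfying these hypotheses. Then every isomorphism of graded algebras $A_Y\to A'_{Y'}$ lifts to a unique graded isomorphism $A\to A'$.
\end{theorem}

So $Y$ determines its ambient space as well. The nefness condition can fail only when some elementary contraction of $X$ has fibers of index at least $n-1$. It cannot simply be dropped: on an elliptic quartic curve in $(\PP^3,\cO(2))$, a translation of order eight preserves $\cO(2)$ but not $\cO(1)$. We do not decide the cases that are covered neither by (1) nor by (2).

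The proof in \cite{bm} relies on the linear spaces and quadrics contained in $Y$, which disappear in high codimension. We will instead reconstruct $A$ from the deformations of $A_Y$. That an extension of a projective variety is governed by its first order part is a known principle, see \cite{wahl,cds}. It reduces our problem to the vanishing of the cotangent cohomology $T^i(A)$ in degrees $-i$ and $-i-1$, for $i\le n+2$. These modules were studied by Christophersen and Ilten \cite{ci}, after Svanes: they vanish for $1\le i\le n$ for the ordinary Grassmannians other than $G(2,4)$, and in a smaller range for most isotropic ones. For $i\le n-2$, classical vanishing theorems will be enough. For larger $i$, hence for $Y$ of small dimension, we combine Kostant's description of the equations of $X$ by the Casimir operator with a Lie superalgebra, whose relation to $A$ was brought out by Cederwall and Palmkvist \cite{cp}.

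\section{Preliminaries}

\subsection{Homogeneous bundles}
We write $X=G/P$, where $G$ is simply connected with Lie algebra $\fg=H^0(X,T_X)$, and $P$ is defined by marking some simple roots $\alpha_i$. We let $K=K_X$ and $\cF(k)=\cF\otimes L^k$. The coordinates of a weight $\eta$ are $\eta_i=\langle\eta,\alpha_i^\vee\rangle$, and $\rho$ is the sum of the fundamental weights. We denote by $\cE_\eta$ the irreducible bundle of highest weight $\eta$, with the convention that $H^0(\cE_\eta)$ is the irreducible module $V_\eta$ if $\eta$ is dominant. The composition factors of $\Omega_X$ are bundles $\cE_{-\beta}$, where $\beta$ is a positive root involving a marked simple root. For $\alpha_i$ marked, $\cE_{-\alpha_i}$ is a quotient of $\Omega_X$.

Let $L=\cE_\lambda$ and $V=V_\lambda=A_1$. We rescale the Killing form so that $(\lambda,\lambda)=1$. Unmarking a root $\alpha_i$ defines an elementary contraction of $X$, whose fibers are generalized Grassmannians. Their index $r_i$ is the $i$-th coordinate of $-K$.

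Apart from the theorems of Bott and Akizuki--Nakano, we need the following two results.

\begin{theorem}[Broer \cite{broer}]\label{broer}
If $N$ is a nef line bundle on $X$, then $H^q(\Omega_X^p\otimes N)=0$ for $q>p$.
\end{theorem}

\begin{theorem}[Merkulov--Schwachh\"ofer {\cite[Theorem B]{ms}}]\label{ms}
The group $H^0(T_X(-1))$ vanishes unless $(X,L)$ is $(\PP^n,\cO(1))$ or $(\PP^1,\cO(2))$. The group $H^1(T_X(-1))$ vanishes unless $(X,L)$ is of Jordan type or $(\PP^2,\cO(3))$, in which cases it is one dimensional if $n\geq 3$, or $X=\PP^1$, or $X=\PP^1\times\PP^1$, or $(X,L)=(\PP^1\times\PP^{n-1},\cO(a,1))$.
\end{theorem}

\subsection{The cotangent complex}\label{cotangent}
Write $A=S/I$ with $S=\Sym V$. This algebra is Cohen--Macaulay and Koszul \cite[Chapter 3]{bk}. It therefore has a $G$-equivariant minimal model $(R,\partial)\to A$, the Chevalley--Eilenberg algebra of its Koszul dual Lie superalgebra (see e.g. \cite{gkr}). Here $R$ is the free graded-commutative algebra on finite dimensional $G$-modules $E_p$, $p\geq 1$, of internal degree $p$ and homological degree $p-1$. We have $E_1=V$ and $E_2=I_2$, and for $p\ge 2$ the differential embeds $E_p$ in the space of decomposable elements. Since $H_1(R)=0$, the syzygies between the quadrics of $I$ are generated by the linear syzygies and the trivial ones.

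The cotangent complex $\LL=\Omega_R\otimes_RA$ has terms $\LL_{p-1}=E_p\otimes A(-p)$. We let $T^i(A;M)=H^i(\Hom_A(\LL,M))$ and $T^i(A)=T^i(A;A)$. The sheaf $Z_0$ on $X$ associated to $\Omega_A$ is the Atiyah extension
$$0\to\Omega_X\to Z_0\to\cO_X\to 0$$
of class $c_1(L)$. The cone over $X$ is smooth outside its vertex, so $\LL$ sheafifies to a resolution of $Z_0$. We cut it into exact sequences of homogeneous bundles
\begin{equation}\label{Z}
0\to Z_p\to E_p\otimes\cO_X\to Z_{p-1}(1)\to 0,\qquad p\ge 1.
\end{equation}

\begin{lemma}\label{duality}
Suppose that $n\ge 3$. If $1\le i\le n-2$, then $T^i(A)_{-j}$ embeds in $H^i(T_X(-j))$. If $i\ge n-1$, it is dual to $H^1(Z_{i-n+1}\otimes K(n-1+j-i))$.
\end{lemma}

\begin{proof}
The bundles $\cO_X(k)$ and $K(k)$ have no intermediate cohomology. The cocycles defining $T^i(A)_{-j}$ form the space $H^0(Z_i^\vee(i-j))$, and the coboundaries are the image of $E_i^\vee\otimes A_{i-j}$. By the dual of \eqref{Z}, $T^i(A)_{-j}=H^1(Z_{i-1}^\vee(i-1-j))$, which is dual to $H^{n-1}(Z_{i-1}\otimes K(j+1-i))$. Moreover \eqref{Z} gives
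$$H^q(Z_p\otimes K(k))\simeq H^{q-1}(Z_{p-1}\otimes K(k+1))\quad\text{for } 2\le q\le n-1.$$
Iterating, we get the second claim. For $i\le n-2$ we arrive at $H^{n-i}(Z_0\otimes K(j))$, a quotient of $H^{n-i}(\Omega_X\otimes K(j))=H^i(T_X(-j))^\vee$.
\end{proof}

\section{General strategy}

\begin{definition}
We say that $(X,L)$ has \emph{Property $(R_c)$} if $I\ne 0$ and
$$T^i(A)_{-i}=T^i(A)_{-i-1}=0\qquad\text{for } 1\le i\le c+1.$$
\end{definition}

Note that $T^0(A)_{-1}$ is then zero as well, being a proper $G$-submodule of $V^\vee$.

\begin{prop}\label{strategy}
Suppose that $Y$ and $Y'$ have $c$ and $c'$ linear equations, that $(X,L)$ has Property $(R_c)$, and that $(X',L')$ has Property $(R_{c'})$. Then every graded isomorphism $\varphi:A_Y\to A'_{Y'}$ lifts to a unique graded isomorphism $A\to A'$.
\end{prop}

Let $U\subset V$ be the span of the linear equations of $Y$. Let $\bar V=V/U$, $\bar S=\Sym\bar V$ and $\bar A=A/(U)=\bar S/\bar I$. A basis of $U$ is a regular sequence on $A$, so the minimal free resolution of $I$ reduces modulo $U$ to that of $\bar I$. In particular each $\bar q\in\bar I_2$ has a unique lift $q\in I_2$, linear syzygies lift, and $\Hom_{\bar S}(\bar I,\bar A)=\Hom_S(I,\bar A)$.

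\begin{lemma}\label{firstorder}
Suppose that Property $(R_c)$ holds.
\begin{enumerate}
\item The map $\psi:V^\vee\to\Hom_{\bar S}(\bar I,\bar A)_{-1}$ defined by $\psi(x)(\bar q)=\overline{\partial_xq}$ is bijective.
\item The linear syzygies of $\bar I$ are not all contained in $\bar V\otimes Q$, for any proper subspace $Q\subset\bar I_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Koszul resolution of $\bar A$ over $A$, we have $T^q(A;\bar A)_k=0$ as soon as $T^{q+s}(A)_{k-s}=0$ for $0\le s\le c$. This applies to $(q,k)=(0,-1)$, $(1,-1)$ and $(1,-2)$. The exact sequence
$$0\to T^0(A;\bar A)\to V^\vee\otimes\bar A(1)\to\Hom_S(I,\bar A)\to T^1(A;\bar A)\to 0$$
then yields (1), and shows that $\Hom_{\bar S}(\bar I,\bar A)_{-2}=0$. If (2) failed, a nonzero linear form on $\bar I_2/Q$ would define a map $\bar I_2\otimes\bar S\to\bar A$ killing the linear syzygies. This map also kills the trivial syzygies, since their coefficients belong to $\bar I$. We would get a nonzero element of $\Hom_{\bar S}(\bar I,\bar A)_{-2}$.
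\end{proof}

\begin{proof}[Proof of Proposition \ref{strategy}]
We first recover $\bar A$. Write $A_Y=\bar S/J$, so that $J_2=\bar I_2\oplus\langle g_1,\ldots,g_s\rangle$, where the $g_k$ are the quadratic equations of $Y$. They form a regular sequence on $\bar A$, so they satisfy no relation in $\bar A$ with linear coefficients. Hence all the linear syzygies of $J_2$ belong to $\bar V\otimes\bar I_2$. By Lemma \ref{firstorder}(2), $\bar I_2$ is the smallest subspace of $J_2$ with this property. Therefore $\varphi$ lifts to an isomorphism $\bar A\to\bar A'$, which we use to identify these algebras.

Now $\psi'^{-1}\circ\psi$ is an isomorphism from $V^\vee$ to $V'^\vee$. It is the identity on $\bar V^\vee$, on which both $\psi$ and $\psi'$ are given by differentiating in $\bar S$. Any lift $g$ of $\varphi$ satisfies $\psi'=\psi\circ{}^tg$, which proves uniqueness. For the existence, use $\psi'^{-1}\circ\psi$ to identify $V$ with $V'$, hence $U$ with $U'$. We must show that $I=I'$.

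Let $(\bar q_k)$ be a basis of $\bar I_2$, with lifts $q_k\in I_2$ and $q'_k\in I'_2$. Since $\psi=\psi'$, all the derivatives of $h_k=q'_k-q_k$ belong to $U$, that is, $h_k\in\Sym^2U$. A linear syzygy $\sum\bar\ell_k\bar q_k=0$ lifts to $\sum\ell_kq_k=0$ and to $\sum(\ell_k+u_k)q'_k=0$, with $u_k\in U$. Subtracting,
$$\sum u_kq_k+\sum(\ell_k+u_k)h_k=0.$$
Modulo $(U)^2$ this reads $\sum u_k\otimes\bar q_k=0$, so the $u_k$ vanish. Modulo $(U)^3$ we then get $\sum\bar\ell_k\otimes h_k=0$ in $\bar V\otimes\Sym^2U$. So all the linear syzygies belong to $\bar V\otimes Q$, where $Q$ is the kernel of the linear map $\bar q_k\mapsto h_k$. By Lemma \ref{firstorder}(2) this map is zero, and $I=I'$. The resulting isomorphism $A\to A'$ lifts $\varphi$, since it does so in degree one.
\end{proof}

\section{Twisted vector fields}

\begin{prop}\label{low}
Suppose that $n\ge 3$ and that $(X,L)$ is not of Jordan type, nor one of the pairs excluded in Theorem \ref{general}(2). Then $T^i(A)_{-j}=0$ for $1\le i\le n-2$ and $j\ge i$. In particular Property $(R_{n-3})$ holds.
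\end{prop}

\begin{proof}
By Lemma \ref{duality} it is enough to show that $H^i(T_X(-j))=0$. For $i=1$, apply Theorem \ref{ms} to $L^j$. So let $i\ge 2$. If $K(j)$ is nef, the dual group $H^{n-i}(\Omega_X\otimes K(j))$ vanishes by Theorem \ref{broer}.

Otherwise there is an elementary contraction $\pi:X\to X_1$ whose fiber $F$, of index $r$, satisfies $L^j|_F=\cO_F(k)$ with $2\le i\le j\le k<r$. Then $\cO_F(-k)$ is acyclic, so that $H^i(T_X(-j))=H^i(T_\pi(-j))$. We have $T_F(-k)=\Omega_F^{\dim F-1}(r-k)$, hence $H^q(T_F(-k))=0$ for $q\ge 2$ by Akizuki--Nakano. By Theorem \ref{ms} this also holds for $q\le 1$, and we are done, unless $F$ is a quadric of dimension at least three and $k=2$.

In this last case $i=j=2$, and our group is $H^1(X_1,M)$ for the line bundle $M=R^1\pi_*T_\pi(-2)$. By Bott's theorem on the fibers, the weight of $M$ is the sum of $-2\lambda$ and a non negative combination of simple roots which are unmarked for $X_1$. Its marked coordinates are therefore negative, and $M^\vee$ is ample. So $H^1(X_1,M)=0$ unless $X_1=\PP^1$, which means that $(X,L)=(\PP^1\times\QQ^{n-1},\cO(a,1))$.
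\end{proof}

\section{Playing with Casimir operators}

To go beyond $i=n-2$ we need to control the first cohomology groups of the bundles $Z_p$. We will proceed by induction on $p$, with the help of an auxiliary family of bundles.

\subsection{The operators $\Theta_y$}
Let $\hg=\fg\oplus\CC D$, with $D$ central. We let $D$ act on $A$, $R$ and $\LL$ by the internal degree, hence on $Z_p$ by $p$. On an irreducible bundle $\cE_\eta$, considered on its own, we let it act by $(\lambda,\eta)$. We endow $\hg$ with the orthogonal sum of the \emph{opposite} of our form on $\fg$, and of the form with $(D,D)=1$. Let $(t_a)$ and $(t^a)$ be dual bases of $\hg$, and $\Xi=\sum t_a\otimes t^a$. If $D$ acts on $V_\mu$ by $e$, then $\Xi$ acts on the Cartan component of $V\otimes V_\mu$ by $e-(\lambda,\mu)$.

Given $y\in V$ and a $\hg$-equivariant multiplication $V\otimes W\to W'$, we define
$$\Theta_y:W\to W',\qquad \Theta_y(w)=\sum_a(t_ay)\cdot(t^aw).$$
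By the previous remark $\Theta_y$ vanishes on $H^0(\cE_\eta(k))$ for all $\eta$ and $k$, and in particular on $A$. The Leibniz rule then shows that $\Theta_y:\cF\to\cF(1)$ is $\cO_X$-linear for every homogeneous bundle $\cF$. It is zero for $\cF=\cE_\eta$, since $\cE_\eta(k)$ is globally generated for large $k$.

\begin{lemma}\label{factor}
For every $p\ge 0$ and every line bundle $N$, the morphism $\Theta_y:Z_p\otimes N\to Z_p\otimes N(1)$ factors through $E_{p+1}\otimes N$.
\end{lemma}

\begin{proof}
Since $\Theta_y$ vanishes on $N$, we may suppose that $N=\cO_X$. On $R$, the operator $\Theta_y$ is a derivation which commutes with $\partial$ and induces zero on $A$. Hence $\Theta_y=\partial\sigma+\sigma\partial$ for some derivation $\sigma$ of internal and homological degrees one. Indeed, for a generator $z$, one defines $\sigma z$ inductively as a primitive of the cycle $\Theta_yz-\sigma\partial z$, which maps to zero in $A$.

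Let $\dd:R\to\LL$ be induced by the universal derivation. As $\sigma(R)$ maps to zero in $A$, the map $\dd\sigma$ is a derivation, so $\dd\sigma=h\dd$ for an $A$-linear map $h:\LL_\bullet\to\LL_{\bullet+1}$. For $z\in E_p$ we get
$$(\partial h+h\partial)(\dd z)=\dd(\Theta_yz)=\Theta_y(\dd z)+\sum_a(t^az)\,\dd(t_ay).$$
If $p\ge 2$ the last sum is zero, because $E_p$ maps to zero in $A$. If $p=1$ it is $g\varepsilon(\dd z)$, where $\varepsilon:\LL_0\to\Omega_A$ is the projection and $g:\Omega_A\to\LL_0$ is the $A$-linear map $\omega\mapsto\sum\omega(t^a)\,\dd(t_ay)$. Therefore $\Theta_y=\partial h$ on $Z_p$ for $p\ge 1$, while $\Theta_y=-\varepsilon g$ on $Z_0$. These are the required factorizations.
\end{proof}

\subsection{A Lie superalgebra}
Consider $V^\vee\oplus\hg\oplus V$ as a local Lie superalgebra in degrees $-1,0,1$, with $V$ and $V^\vee$ odd and
$$[x,y]=\sum_a x(t_ay)\,t^a\qquad\text{for } x\in V^\vee,\ y\in V.$$
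By \cite[\S 1.2]{kac}, it generates a graded Lie superalgebra $\fs=\bigoplus_r\fs_r$ in which every nonzero graded ideal meets the local part, and our form on $\hg$ extends to a non degenerate invariant form on $\fs$, pairing $\fs_r$ with $\fs_{-r}$.

Let $\Xi_r\in\fs_r\otimes\fs_{-r}$ be the components of the tensor dual to this form, so that $\Xi_0=\Xi$. Let $C$ be the sum of the images of the $\Xi_r$, $r>0$, in the enveloping algebra. It acts on every graded module whose degrees are bounded below. The invariance of the form gives, by telescoping, $[C,y]=-\sum(t_ay)t^a$ and $[C,x]=-\sum t_a(t^ax)$. A direct computation shows that these are the opposites of $[\kappa,y]$ and $[\kappa,x]$, where
$$\kappa=\tfrac12\sum_a t_at^a+(\lambda,\rho)D.$$
So the Casimir operator $\kappa+C$ commutes with $\fs$.

Let $B_j\subset V^{\otimes j}$ be the dual of the degree $-j$ part of $U(\fs_{<0})$. Thus $B_0=\CC$, $B_1=V$, $B_2\supset\wedge^2V$ and $B_{j+k}\subset B_j\otimes B_k$. If $x\in V^\vee$ is a lowest weight vector, then $\Xi(x\otimes x)=0$. This means that $[x,x]$ commutes with $V$, so $[x,x]=0$. Hence $B_2$ is killed by the multiplication $V\otimes V\to A_2$, and $j\lambda$ is not a weight of $B_j$ for $j\ge 2$.

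Let $W$ be a $\hg$-module, on which we let $\fs_{>0}$ act by zero. Graded coinduction from $\fs_{\ge 0}$ yields an $\fs$-module
$$\nabla(W)=\bigoplus_{j\ge 0}B_j\otimes W,$$
which we grade by $j$. Here $V^\vee$ acts by contracting the first tensor factor, and $y\in V$ acts by the restriction of the operator
\begin{equation}\label{action}
v_1\otimes\cdots\otimes v_j\otimes w\mapsto\sum_{k=0}^j(-1)^kv_1\otimes\cdots\otimes v_k\otimes\Xi\big(y\otimes(v_{k+1}\otimes\cdots\otimes v_j\otimes w)\big).
\end{equation}
Indeed, this operator satisfies the relations $xy+yx=[x,y]$, which determine the action of $y$ by induction on $j$. The construction is functorial in $W$, so it applies to sheaves.

\begin{lemma}\label{casimir}
Suppose that $W$ is finite dimensional, that $D$ acts on it by a real scalar $e$, and that all its highest weights $\mu$ satisfy $(\lambda,\mu)\le e$. Let $M$ be a nonzero graded subquotient of the $\fs$-module $\nabla(W)$, with $M_0=0$. Then $M_1$ contains $V_{\lambda+\mu}$ for some highest weight $\mu$ of $W$ such that $(\lambda,\mu)=e$.
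\end{lemma}

\begin{proof}
Filtering $M$, we may suppose that $W=V_\mu$. On this module $\kappa$ acts by
$$\kappa(\mu,e)=\tfrac12e^2+(\lambda,\rho)e-\tfrac12(\mu,\mu+2\rho).$$
Since $\kappa+C$ commutes with the contractions, it acts by the same scalar on the whole of $\nabla(W)$. Let $M_j$ be the lowest nonzero piece of $M$, and let $\mu'$ be one of its highest weights. As $C$ kills $M_j$, we have $\kappa(\mu',e+j)=\kappa(\mu,e)$. On the other hand $\mu'$ is dominant and $\mu'\le\mu+j\lambda$, so
$$\kappa(\mu',e+j)\ge\kappa(\mu+j\lambda,e+j)=\kappa(\mu,e)+j\big(e-(\lambda,\mu)\big),$$
with equality only if $\mu'=\mu+j\lambda$. Hence $(\lambda,\mu)=e$ and $\mu'=\mu+j\lambda$. Then $j\lambda$ is a weight of $B_j$, which forces $j=1$.
\end{proof}

\subsection{The auxiliary bundles}
An equivariant multiplication $V\otimes W\to W'$, applied to the last two tensor factors, defines maps $\delta:B_j\otimes W\to B_{j-1}\otimes W'$, with $\delta=0$ for $j=0$. They commute with $V^\vee$ and $\hg$, and \eqref{action} shows that
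\begin{equation}\label{commute}
\delta(y\cdot u)=y\cdot\delta(u)+(-1)^j(1\otimes\Theta_y)(u)\qquad\text{for } u\in B_j\otimes W.
\end{equation}
Let $\cR_j$ be the kernel of $\delta:B_j\otimes\cO_X\to B_{j-1}\otimes\cO_X(1)$, so that $\cR_0=\cO_X$. The next statement is a form of the Koszul property.

\begin{lemma}\label{koszul}
There are exact sequences of vector bundles
\begin{equation}\label{R}
0\to\cR_j\to B_j\otimes\cO_X\to\cR_{j-1}(1)\to 0,\qquad j\ge 1.
\end{equation}
Moreover $H^q(\cR_j\otimes\cE_\mu)=0$ for $q>0$, $j\ge 0$ and $\mu$ dominant.
\end{lemma}

\begin{proof}
By \eqref{commute}, $\delta$ defines a complex of $\fs$-modules
$$\nabla(V_\mu)\to\nabla(V_{\mu+\lambda})\to\nabla(V_{\mu+2\lambda})\to\cdots.$$
Let $M$ be its cohomology at $\nabla(V_{\mu+k\lambda})$, for some $k\ge 1$. Cartan multiplication is surjective, so $M_0=0$. It is injective on the Cartan component, so $M_1$ does not contain $V_{\mu+(k+1)\lambda}$. By Lemma \ref{casimir}, $M=0$.

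For $\mu=0$, passing to sheaves, we get \eqref{R}. Hence $\cR_j\otimes\cE_\mu$ has a right resolution by the bundles $B_{j-k}\otimes\cE_\mu(k)$, $k\ge 0$, which have no higher cohomology. Its cohomology is thus computed by the complex above.
\end{proof}

\subsection{The induction}
We first check the numerical hypothesis of Lemma \ref{casimir}.

\begin{lemma}\label{weights}
Let $N=\cE_\nu$ be a nef line bundle, and $p\geq 0$. Every highest weight $\mu$ of $H^1(Z_p\otimes N)$ satisfies $(\lambda,\mu)\le p+(\lambda,\nu)$, and the inequality is strict if $N$ is ample.
\end{lemma}

\begin{proof}
The weights $\omega\ne\lambda$ of $V$ satisfy $(\lambda,\omega)<1$, and $2\lambda$ is not a weight of $I_2$. By induction, the weights of $E_p$ satisfy $(\lambda,\omega)<p$ for $p\ge 2$. So do those of $Z_p$ for $p\ge 1$. By \eqref{Z}, $H^1(Z_p\otimes N)$ is a quotient of $H^0(Z_{p-1}\otimes N(1))$, which settles the case $p\ge 2$. For $p=1$, it is even a quotient of $H^0(\Omega_X\otimes N(1))$, since $V\otimes H^0(N)$ surjects onto $H^0(N(1))$. Again the inequality is strict.

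For $p=0$, our group is a quotient of $H^1(\Omega_X\otimes N)$. By Bott's theorem $\mu=\nu-\beta+(b-1-\nu_i)\alpha_i$, where $\beta$ is a positive root, $\alpha_i$ is marked, and $b=\langle\beta,\alpha_i^\vee\rangle\ge 2$. Since $\beta-(b-1)\alpha_i$ is a positive root or zero, we get $\mu\le\nu-\nu_i\alpha_i$.
\end{proof}

Let us call a bundle $\cF$ \emph{good} if $H^2(\cR_j\otimes\cF)=0$ for all $j\ge 0$.

\begin{prop}\label{induction}
Let $N$ be a nef line bundle such that $\Omega_X\otimes N$ is good. Then $H^1(Z_p\otimes N(1))=0$ for all $p\ge 0$.
\end{prop}

\begin{proof}
By Lemma \ref{koszul}, $Z_0\otimes N$ is good. We claim that if $\cF=Z_p\otimes N$ is good, then $H^1(\cR_j\otimes\cF(1))=0$ for all $j\ge 0$. By \eqref{Z} and Lemma \ref{koszul}, this implies that $Z_{p+1}\otimes N$ is good, so the proposition will follow by induction.

Let $H=H^1(\cF)$. Since $\cF$ is good, \eqref{R} yields an exact sequence
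$$\bigoplus_{j\ge 0}H^1(\cR_j\otimes\cF)\longrightarrow\nabla(H)\stackrel{\delta}{\longrightarrow}M:=\bigoplus_{j\ge 1}H^1(\cR_{j-1}\otimes\cF(1))\longrightarrow 0.$$
The image of the first map is stable under $\hg$ and $V^\vee$. Let us check that it is stable under every $y\in V$. By \eqref{commute}, the composition of the morphisms of sheaves of vector spaces
$$\cR_j\otimes\cF\longrightarrow B_j\otimes\cF\stackrel{y}{\longrightarrow}B_{j+1}\otimes\cF\stackrel{\delta}{\longrightarrow}\cR_j\otimes\cF(1)$$
is $\pm1\otimes\Theta_y$. By Lemma \ref{factor} it factors through $\cR_j\otimes E_{p+1}\otimes N$, so it induces zero on $H^1$ by Lemma \ref{koszul}. This is the required stability.

Therefore $M$ is a quotient of the $\fs$-module $\nabla(H)$, with $M_0=0$ and $M_1=H^1(\cF(1))$. If $N=\cE_\nu$, then $D$ acts on $H$ by $e=p+(\lambda,\nu)$. By Lemma \ref{weights} we can apply Lemma \ref{casimir}: if $M$ were nonzero, $H^1(\cF(1))$ would have a highest weight $\mu'$ with $(\lambda,\mu')=e+1$. This contradicts Lemma \ref{weights} for the ample bundle $N(1)$.
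\end{proof}

\section{Proof of Theorems \ref{main} and \ref{general}}

The only missing ingredient is the starting point of the induction, whose proof we leave to the end of the section.

\begin{lemma}\label{base}
Suppose that $K(n-2)$ is nef and that $(X,L)\ne(\IG(2,6),\cO(1))$. Then $\Omega_X\otimes K(k)$ is good for all $k\ge n-2$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{general}]
By Proposition \ref{strategy}, we need to check Property $(R_c)$, where $c\le n+1$ is the number of linear equations. In case (2) this is Proposition \ref{low}. The pairs excluded in (2) do not satisfy (1), so in case (1) the same proposition takes care of $i\le n-2$. By Lemma \ref{duality}, there remains to show that
$$H^1(Z_p\otimes K(n-1))=H^1(Z_p\otimes K(n))=0\qquad\text{for } 0\le p\le 3.$$
When $K(n-2)$ is nef, this follows from Lemma \ref{base} and Proposition \ref{induction}.

For $G(2,5)$ we have $K(n-1)=\cO_X$. Since $H^1(\Omega_X)$ is spanned by $c_1(L)$ and $H^1(\Omega_X(1))=0$, the case $p=0$ is clear. The modules $E_1,E_2,E_3$ are those of the ten Pl\"ucker coordinates, the five Pfaffians and their five linear syzygies, and they are minuscule. So for $1\le p\le 3$, the composition factors $\cE_\eta$ of $Z_p$ and $Z_p(1)$ have $\eta+\rho$ dominant, and no higher cohomology.
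\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The only generalized Grassmannians of index at least $n-1$ are the projective spaces, the quadrics and $G(2,5)$. So Theorem \ref{general}(1) applies. As $Y$ is non-empty, $A_Y$ is Cohen--Macaulay of positive dimension, hence is the homogeneous coordinate ring of $Y\subset\langle Y\rangle$. The first claim follows.

Now suppose that $\dim Y\ge 2$. Then $H^0(\cO_Y)=\CC$ and $A_Y=\bigoplus_kH^0(\cO_Y(k))$, so it is enough to see that $\cO_Y(1)$ is determined by the scheme $Y$. Since $H^1(\cO_Y)=0$, the exponential sequence embeds $\Pic(Y)$ in $H^2(Y,\ZZ)$. If $Y$ has codimension $s$, its complement is a union of $s$ smooth affine open sets. By the Andreotti--Frankel theorem and Mayer--Vietoris, its homology with arbitrary coefficients vanishes in degrees at least $n+s$. Hence $H^k(X,Y;\ZZ)=H_{2n-k}(X\setminus Y,\ZZ)$ is zero for $k\le\dim Y$, and torsion free for $k=\dim Y+1$.

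If $\dim Y\ge 3$, we deduce that $\cO_Y(1)$ is the ample generator of $\Pic(Y)$. If $\dim Y=2$, we deduce that $\Pic(Y)$ is torsion free and that $\cO_Y(1)$ is primitive. When $\omega_Y$ is not trivial, $\cO_Y(1)$ is then, by adjunction, the only primitive ample class proportional to it.
\end{proof}

\begin{proof}[Proof of Lemma \ref{base}]
Let $N=K(k)=\cE_\nu$. An extension of good bundles is good, so we examine the composition factors $\cF=\cE_\eta$ of $\Omega_X\otimes N$, where $\eta=\nu-\beta$. By \eqref{R} and Lemma \ref{koszul},
\begin{equation}\label{crit}
\cE_\eta\text{ is good if } H^2(\cE_\eta)=0\text{ and }\eta+\lambda\text{ is dominant}.
\end{equation}
This applies in particular if $\eta_i\ge -1$ for all the marked $\alpha_i$.

\smallskip\noindent{\it First case: $\beta=\alpha_i$ is simple.} By Bott's theorem $H^2(\cF)=0$, and \eqref{crit} applies unless $\nu_i=0$ and $\lambda_i=1$. Suppose that this is the case. Then $\cF(1)$ is acyclic and $\eta+2\lambda$ is dominant. Let $D$ act on $\cF$ by $(\lambda,\eta)$, so that $\Theta_y=0$. By \eqref{commute}, the sequences \eqref{R}, tensored by $\cF$ or $\cF(1)$ and summed over $j$, are sequences of sheaves of $\fs$-modules. They show that $H^2(\cR_j\otimes\cF)=0$ for $j\le 1$, and their connecting maps give an $\fs$-linear surjection
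$$\bigoplus_{j\ge 0}H^0(\cR_j\otimes\cF(2))\longrightarrow\bigoplus_{j\ge 0}H^2(\cR_{j+2}\otimes\cF).$$
The source is a submodule of $\nabla(V_{\eta+2\lambda})$ whose degree one part does not contain the Cartan component. By Lemma \ref{casimir}, it is therefore enough to prove that $H^2(\cR_2\otimes\cF)=0$. This group is the cokernel of
$$B_2\otimes H^1(\cF)\longrightarrow H^1(\cR_1\otimes\cF(1))\simeq H^0(\cF(2))=V_{\eta+2\lambda},$$
so we just need this map to be nonzero.

Consider the corresponding map for $\Omega_X\otimes N$, of which $\cF$ is a quotient. Let $(y_a)$ be a basis of $V$, and $0\ne s\in H^0(N)$. The class $s\,c_1(L)$ is represented by the \v{C}ech cocycle $s\,\dd\log(y_b/y_a)$, and for $y\in V$ we have
$$y\,\dd\log(y_b/y_a)=y_a\,\dd(y/y_a)-y_b\,\dd(y/y_b).$$
It follows that $(y\otimes y'-y'\otimes y)\otimes s\,c_1(L)$ is sent to $\pm s(y\,\dd y'-y'\dd y)$. Since $L$ is very ample, these sections generate $\Omega_X\otimes N(2)$ at a general point. So their images in $\cF(2)$ are not all zero.

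\smallskip\noindent{\it Second case: $\beta$ is not simple.} Then $\eta_i\ge\nu_i-1$, unless $\alpha_i$ is a short root of a non simply laced factor $G_1$ of $G$. For such a marked root, it suffices to show that $\nu_i\ge 1$, and that $\nu_i\ge 2$ if $G_1$ has type $G_2$. Recall that $\nu_i\ge(n-2)\lambda_i-r_i$.

Suppose that $\alpha_i$ is the only marked root of $G_1$. Since $\fg=H^0(T_X)$, the corresponding factor of $X$ is $F_4/P_3$, $F_4/P_4$, or $\IG(l,2m)$ with $2\le l<m$. Its dimension is at least $r_i+3$, except for $\IG(2,6)$, whose dimension is $r_i+2$. Our hypothesis thus gives $\nu_i\ge 1$.

If $G_1$ has another marked root, let $n_1$ be the dimension of the base of the $i$-th elementary contraction. Then $r_i\le n-n_1+1$, so $\nu_i\ge n_1-3$. As $G_1$ acts non trivially on this base, we have $n_1\ge 5$, or $G_1=\Sp_4$ and $n_1\ge 3$. We are done unless $X$ is the complete flag variety of $\Sp_4$.

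For this variety, consider the projection $\pi:X\to\PP^3$. The bundle $\Omega_\pi\otimes N$ is good by the first case. The Euler sequence
$$0\to\pi^*\Omega_{\PP^3}\otimes N\to\CC^4\otimes\pi^*\cO_{\PP^3}(-1)\otimes N\to N\to 0$$
has a good middle term by \eqref{crit}, and $H^1(\cR_j\otimes N)=0$ by Lemma \ref{koszul}. So $\pi^*\Omega_{\PP^3}\otimes N$ is good, and therefore so is $\Omega_X\otimes N$.
\end{proof}

\begin{thebibliography}{GKR06}

\bibitem[BM24]{bm} V. Benedetti, L. Manivel, \emph{On the automorphisms of hyperplane sections of generalized Grassmannians}, Transform. Groups 29 (2024); arXiv:2110.00255.

\bibitem[BK05]{bk} M. Brion, S. Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Progr. Math. 231, Birkh\"auser, 2005.

\bibitem[Br97]{broer} A. Broer, \emph{A vanishing theorem for Dolbeault cohomology of homogeneous vector bundles}, J. Reine Angew. Math. 493 (1997), 153--169.

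\bibitem[CP15]{cp} M. Cederwall, J. Palmkvist, \emph{Superalgebras, constraints and partition functions}, J. High Energy Phys. (2015); arXiv:1503.06215.

\bibitem[CI14]{ci} J. A. Christophersen, N. O. Ilten, \emph{Vanishing cotangent cohomology for Pl\"ucker algebras}, arXiv:1409.3432.

\bibitem[CDS20]{cds} C. Ciliberto, T. Dedieu, E. Sernesi, \emph{Wahl maps and extensions of canonical curves and K3 surfaces}, J. Reine Angew. Math. 761 (2020), 219--245.

\bibitem[DK18]{dk} O. Debarre, A. Kuznetsov, \emph{Gushel--Mukai varieties: classification and birationalities}, Algebr. Geom. 5 (2018), 15--76.

\bibitem[GKR06]{gkr} A. L. Gorodentsev, A. S. Khoroshkin, A. N. Rudakov, \emph{On syzygies of highest weight orbits}, arXiv:math/0602316.

\bibitem[Ka77]{kac} V. G. Kac, \emph{Lie superalgebras}, Adv. Math. 26 (1977), 8--96.

\bibitem[MS99]{ms} S. Merkulov, L. Schwachh\"ofer, \emph{Classification of irreducible holonomies of torsion-free affine connections}, Ann. of Math. 150 (1999), 77--149.

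\bibitem[Mu88]{mukai} S. Mukai, \emph{Curves, K3 surfaces and Fano 3-folds of genus $\le 10$}, in Algebraic geometry and commutative algebra I, Kinokuniya, 1988, 357--377.

\bibitem[PV99]{pv} J. Piontkowski, A. Van de Ven, \emph{The automorphism group of linear sections of the Grassmannians $\mathbb{G}(1,N)$}, Doc. Math. 4 (1999), 623--664.

\bibitem[Qu26]{quedo} A. Quedo, \emph{Automorphisms of hypersurfaces in polarized varieties}, arXiv:2610.00709.

\bibitem[Wa97]{wahl} J. Wahl, \emph{On cohomology of the square of an ideal sheaf}, J. Algebraic Geom. 6 (1997), 481--511.

\end{thebibliography}

\end{document}
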